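\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\vare}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gE}{\gamma_{\mathrm E}}

\title[Higher deformations of modular forms]{Higher deformations of modular forms, natural boundaries, and iterated extensions of symmetric tensor representations}
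\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a cofinite Fuchsian group. We study the derivatives of all orders of a modular form on $\Gamma$ with respect to the accessory parameters. The first derivatives were described by Bogo for punctured spheres. We express all the derivatives through Rankin--Cohen brackets and through Teichm\"uller theory, prove that they are algebraically independent, and find the smallest vector-valued modular form containing each of them. We also determine, at every point of the upper half-plane, the radius of convergence and the full analytic continuation of their generating series.
\end{abstract}
\maketitle

\section*{Introduction}
The Fourier expansion of a modular form can be computed from a uniformizing differential equation, and it moves when that equation is perturbed. Take for example
\[
\frac{d}{dt}\Bigl(t(t-1)(t-1/9)\frac{dy}{dt}\Bigr)+(t-\rho)y=0,
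\]
with solutions $y_\rho=1+O(t)$ and $\hat y_\rho=y_\rho\log t+O(t)$, and write $y_\rho$ as a power series $f_\rho(q)$ in $q=\exp(\hat y_\rho/y_\rho)$. At $\rho=1/3$ this is the weight one form $f=1+3q+3q^2+\cdots$ on $\Gamma_1(6)$. Bogo~\cite{bogo} observed that the derivative of $f_\rho$ at $\rho=1/3$ is $\partial f=[f,\widetilde h]_1$. Here $h=9q-18q^2-\cdots$ is a cusp form of weight four, $\widetilde h$ is its Eichler integral, and $[g,\xi]_1=kg\xi'+2g'\xi$ for $g$ of weight $k$, with $'=q\,d/dq$. The next derivative is
\[
\partial^2f=\frac{729}{2}q^2+3924q^3+\cdots=\bigl[[f,\widetilde h]_1,\widetilde h\bigr]_1+\Bigl[f,\widetilde{[h,\widetilde h]_1}\Bigr]_1 .
\]
The results below show that $\partial^2f$ is a component of a vector-valued modular form of dimension $13$, and of none of smaller dimension. They also show that the Taylor series of $f_\rho(q)$ at $\rho=1/3$ has radius of convergence asymptotic to $e^{-2\gE}/(9|q|)$ as $q\to0$, where $\gE$ is Euler's constant.

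\smallskip

More generally, let $\Gamma$ be any cofinite Fuchsian group, and from now on let $'=d/d\tau$. Varying the accessory parameters amounts to replacing $u''=0$ by $u''=hu$ with $h\in S_4(\Gamma)$. Let $\phi_h$ be the normalized ratio of two solutions, so that $\phi_0(\tau)=\tau$. A modular form $g$ of weight $k$ is deformed to $g_h=(g\circ w)(w')^{k/2}$, where $w=\phi_h^{-1}$. Given a basis $h_1,\dots,h_d$ of $S_4(\Gamma)$, we write
\[
g_h=\sum_{J\in\Z_{\ge0}^d}\partial^Jg\,\frac{\vare^J}{J!},\qquad h=\vare_1h_1+\dots+\vare_dh_d .
\]
For punctured spheres and $|J|=1$, the main theorem of~\cite{bogo} describes $\partial^Jg$ in three ways, and the last remark of that paper asks about the whole series. Keilthy and Raum~\cite{KR} removed the genus zero hypothesis at first order. They also showed by cohomological methods that first-order deformations extend to formal ones, which they related to multiple $L$-values.

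We extend the three descriptions to all orders and all groups, show that the third is optimal, and determine where the series converges.

\begin{theorem*}
Let $\Gamma$ be a cofinite Fuchsian group with $S_4(\Gamma)\ne0$, and let $g$ be a non-constant meromorphic modular form of weight $k\in\Z$ on $\Gamma$.
\begin{enumerate}
\item For every $J$ and every unit vector $e_i$,
\[
\partial^{J+e_i}g=\sum_{I\le J}\binom JI\Bigl[\partial^{J-I}g,\widetilde{\partial^Ih_i}\Bigr]_1 .
\]
The functions $\partial^Jg,(\partial^Jg)',(\partial^Jg)''$ with $J\neq0$ are algebraically independent over the field generated by $\tau$, all modular forms on $\Gamma$ and their derivatives.
\item Let $\Gamma^\vare$ be the normalized Fuchsian deformation of $\Gamma$ with Beltrami differential $(\im\tau)^2\sum\vare_i\overline{h_i}$. If $g^\vare$ is a holomorphic family of modular forms on $\Gamma^\vare$ with $g^0=g$, then for every $J$
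\[
\partial^Jg=4^{|J|}\,\frac{\partial^{|J|}g^\vare}{\partial\bar\vare^{J}}\Big|_{\vare=0}.
\]
\item The function $\partial^Jg$ is a component of a vector-valued modular form of weight $k$ for an explicit extension of symmetric tensor representations with exactly $|J|+1$ layers. For $J=re_i$, $r\ge1$, the least dimension of a vector-valued modular form of weight $k$ with component $\partial^Jg$ is
\[
\frac{(r+1)(r+2)(2r+3)}6-\begin{cases}1&k\ne0,2,\\ r&k=0,2.\end{cases}
\]
\item Let $0\ne h\in S_4(\Gamma)$, let $\tau\in\Po$ not be a pole of $g$, and let $w(\vare)$ be the germ defined by $\phi_{\vare h}(w(\vare))=\tau$, $w(0)=\tau$. The Taylor series of $\vare\mapsto g_{\vare h}(\tau)$ continues meromorphically along a path if and only if $w$ continues along it with values in $\Po$. Hence its radius of convergence $R_h(\tau)$ is the same for all $g$ without poles in $\Po$. Moreover
\[
\lim_{\tau\to x}\frac{\im\tau}{R_h(\tau)}=2|\widetilde h(x)|\quad(x\in\R),\qquad
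\lim_{\im\tau\to\infty}R_h(\tau)\,|h(\tau)|=(2\pi m)^2e^{-2\gE},
\]
the second limit holding when $\phi_h$ is normalized at a cusp $\infty$ at which $h=aq^m+\cdots$ with $a\neq0$.
\end{enumerate}
\end{theorem*}

For punctured spheres and $|J|=1$, parts 1--3 contain Bogo's theorem. The maps $\phi_h$ are classical objects, see~\cite{kra}. The recursion in part 1 makes precise a comment in~\cite[\S2.2]{bogo}, and part 2 rests on the theorems of Ahlfors--Bers~\cite{AB} and Ahlfors--Weill~\cite{AW}. Mertens and Raum~\cite{MR} showed that iterated Eichler integrals are components of vector-valued modular forms, so the point of part 3 is the exact structure of the representation. Algebraic independence at order zero goes back to Mahler and Nishioka~\cite{nishioka}.

The hardest statement is part 4. It says that the singularities of $w$ never cancel, whatever $g$, $h$ and $\tau$ are, even where the monodromy is not discrete. Singularities of inverse developing maps and of mirror maps for a \emph{fixed} equation were studied in~\cite{CDFG} and~\cite{KrR}. Here the point $\tau$ is fixed and the equation varies.

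Section~\ref{sec:pre} fixes notation and collects four lemmas. The deformation operators are defined in Section~\ref{sec:def}. Part 1 is proved in Sections~\ref{sec:defde} and~\ref{sec:defmf}, part 2 in Section~\ref{sec:teich}, part 3 in Section~\ref{sec:vvmf}, and part 4 in Sections~\ref{sec:cont} and~\ref{sec:radius}. Section~\ref{sec:final} contains some remarks.

\section{Uniformization, monodromy, symmetric tensor representations}\label{sec:pre}
Throughout, $\Gamma\subset\SL_2(\R)$ is discrete and cofinite. It may have torsion and need not have cusps. We write $X=\Po/\Gamma$, with compactification $\overline X$, and $j(\gamma,\tau)$ for the usual automorphy factor. A \emph{modular form} is meromorphic on $\Po$ and at the cusps, while $M_k(\Gamma)$ and $S_k(\Gamma)$ are the spaces of holomorphic forms and of cusp forms. We put $\|h\|=\sup(\im\tau)^2|h(\tau)|$ for $h\in S_4(\Gamma)$, and $q=e^{2\pi i\tau}$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

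\subsection{Accessory parameters and developing maps}\label{sec:acc}
Fix a base point $b$. It is either a point of $\Po$ or, if $T\in\Gamma$, the cusp $\infty$. Eichler integrals are normalized by
\[
\widetilde h(\tau)=\frac12\int_b^\tau(\tau-z)^2h(z)\,dz .
\]
For $h\in S_4(\Gamma)$ let $U_h={}^t(\hat u_h,u_h)$ be the solution of
\begin{equation}\label{eqn:volterra}
U_h(\tau)=\binom\tau1+\int_b^\tau(\tau-z)h(z)U_h(z)\,dz .
\end{equation}
Successive approximation converges locally uniformly. So $U_h(\tau)$ is holomorphic on $S_4(\Gamma)\times\Po$, and its Taylor coefficients in $h$ are iterated integrals of cusp forms. We have $U_h''=hU_h$ and $\hat u_h'u_h-\hat u_hu_h'=1$. The \emph{developing map} $\phi_h=\hat u_h/u_h\colon\Po\to\pro^1$ is therefore locally injective, and
\begin{equation}\label{eqn:phi}
\phi_h'=u_h^{-2},\qquad \phi_h'''=\frac32\frac{(\phi_h'')^2}{\phi_h'}-2h\phi_h',\qquad \phi_h=\tau-2\widetilde h+O(\|h\|^2).
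\end{equation}
If $b\in\Po$, then $\phi_h-\tau$ vanishes to order at least three at $b$. If $b=\infty$, then $u_h-1$ and $\hat u_h-\tau u_h$ are power series in $q$ without constant term.

This is the family considered in~\cite{bogo}. Indeed, let $X$ be an $n$-punctured sphere with Hauptmodul $t$, and consider $\frac d{dt}\bigl(P(t)\frac{dy}{dt}\bigr)+\sum\rho_it^iy=0$. Let $f$ be the modular solution at the Fuchsian value $\rho_F$. Then $t'$ is a constant multiple of $P(t)f^2$, and the substitution $y=fu$ turns the equation into $u''=hu$ with
\[
h=-\sum_{i=0}^{n-4}(\rho_i-\rho_{F,i})\frac{t^i(t')^2}{P(t)} .
\]
Take $b=\infty$. The Frobenius solution is $fu_h$, and the parameter $Q_\rho$ of~\cite{bogo} is $c\exp(2\pi i\phi_h)$ with $c$ independent of $\rho$. So the series defined there are
\begin{equation}\label{eqn:bogo}
t_\rho(cq)=t(w),\qquad f_\rho(cq)=u_h(w)f(w),\qquad\text{where }\phi_h(w)=\tau .
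\end{equation}
Using $q\,d/dq$ instead of $d/d\tau$, as in~\cite{bogo}, only rescales $h$.

\subsection{Monodromy}\label{sec:mon}
For $\sigma\in\SL_2(\R)$, the vector $U_h|_{-1}\sigma$ solves $U''=(h|_4\sigma)U$. Hence there is a homomorphism $\chi_h\colon\Gamma\to\SL_2(\C)$, holomorphic in $h$, with
\begin{equation}\label{eqn:mon}
j(\gamma,\tau)U_h(\gamma\tau)=\chi_h(\gamma)U_h(\tau),\qquad\chi_0(\gamma)=\gamma .
\end{equation}
Every cusp is of the form $\sigma\infty$ with $T\in\sigma^{-1}\Gamma\sigma$. Let $U_{h,\sigma},u_{h,\sigma},\phi_{h,\sigma}$ be the objects attached to $h|_4\sigma$ and the base point $\infty$. Then
\begin{equation}\label{eqn:cusp}
U_h|_{-1}\sigma=M_hU_{h,\sigma},
\end{equation}
where $M_h\in\SL_2(\C)$ is holomorphic in $h$ and $M_0=\sigma$.

The next two lemmas are essentially classical (compare~\cite{kra}). We give the short proofs.

\begin{lemma}\label{lem:growth}
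Let $z_0\in\Po$. For $h$ in a bounded subset of $S_4(\Gamma)$ there is a constant $C$ such that $\|\chi_h(\gamma)\|\le Ce^{C\dist(z_0,\gamma z_0)}$ for all $\gamma\in\Gamma$, where $\dist$ is the hyperbolic distance.
\end{lemma}
\begin{proof}
We may take $z_0=i$. For $\sigma\in\SL_2(\R)$ let $Y(\sigma)$ be the matrix whose columns are the value and the derivative of $U_h|_{-1}\sigma$ at $i$. The differential equation and the bound $|(h|_4\sigma)(i)|\le\|h\|$ show that, along a path $\sigma(s)=\sigma e^{sZ}$, we have $dY/ds=YA$ with $\|A\|\le C_0\|Z\|(1+\|h\|)$. By the Cartan decomposition, $\gamma$ is joined to $1$ by three such paths of total length $O(1+\dist(i,\gamma i))$. Now use Gronwall's inequality and $Y(\gamma)=\chi_h(\gamma)Y(1)$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $h\in S_4(\Gamma)$, the group $\chi_h(\Gamma)$ is Zariski dense in $\SL_2(\C)$.
\end{lemma}
\begin{proof}
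This is well known for $h=0$, so let $h\ne0$. A proper algebraic subgroup of $\SL_2(\C)$ has solvable identity component. If the lemma fails, there are thus a torsion-free subgroup $\Gamma'$ of finite index and a solution $v\neq0$ of $v''=hv$ on which $\Gamma'$ acts by a character in weight $-1$. At a cusp, $v|_{-1}\sigma$ is an eigenvector of a translation, hence a multiple of $u_{h,\sigma}=1+O(q)$. So $d\log(hv^4)$ is a meromorphic differential on the compactification of $\Po/\Gamma'$. Its residues are non-negative, and they are positive at the zeros of $h$, cusps included. Since $h$ has a zero, this contradicts the residue theorem.
\end{proof}

\subsection{Symmetric tensor representations and differential operators}\label{sec:sym}
Let $v_l$ be the representation of $\SL_2$ on $\mathrm{Sym}^l\C^2$. In weight $k$, the Lie algebra $\sltwo$ acts on functions by the operators
\[
L_\xi g=\xi g'+\tfrac k2\xi'g=\tfrac12[g,\xi]_1,\qquad \xi\in\C[\tau],\ \deg\xi\le2 .
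\]
Let $\D_j$ be the span of the products of $j$ such operators, with $\D_0=\C$. The group $\SL_2$ acts on $\D_j$ by conjugation. Since $[\sltwo,\sltwo]=\sltwo$, we have $\D_1\subset\D_2\subset\cdots$.

\begin{lemma}\label{lem:Dj}
Let $j\ge1$. Then $\D_j\simeq v_0\oplus v_2\oplus\dots\oplus v_{2j}$ if $j\ge2$ and $k\ne0,2$. Otherwise $\D_j\simeq v_2\oplus\dots\oplus v_{2j}$.
\end{lemma}
\begin{proof}
The part of degree $\le j$ of the enveloping algebra is $\bigoplus_{i+2l\le j}\Omega^lV_{2i}$. Here $\Omega$ is the Casimir element, and $V_{2i}\simeq v_{2i}$ is generated by the $i$-th power of a root vector. The space $\D_j$ is the image of the summands with $(i,l)\ne(0,0)$. The module $V_{2i}$ maps injectively because $(d/d\tau)^i\ne0$, and $\Omega$ acts by a fixed non-zero multiple of $k(k-2)$.
\end{proof}

\begin{lemma}\label{lem:dfinite}
A non-constant modular form $g$ is not annihilated by any non-zero linear differential operator with coefficients in $\C[\tau]$.
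\end{lemma}
\begin{proof}
Otherwise $g$ continues holomorphically across a real interval. This interval contains a fixed point of a hyperbolic element of $\Gamma$. After a M\"obius change of variable that turns this element into a dilation, the transformation law forces the Taylor series of $g$ to be a monomial. So $g$ is rational. The divisor of $g^2(d\tau)^k$ on $\pro^1$ is then finite and $\Gamma$-invariant, hence zero. Thus $k=0$ and $g$ is constant.
\end{proof}

\section{Deformation operators}\label{sec:def}
Fix a basis $h_1,\dots,h_d$ of $S_4(\Gamma)$, with $d\ge1$.

\begin{definition}
Let $g$ be a modular form of weight $k$. For $\tau\in\Po$ and small $h=\sum\vare_ih_i$, let $w$ be the solution of $\phi_h(w)=\tau$ close to $\tau$. The \emph{deformations} $\partial^Jg$ are defined by
\[
g_h(\tau):=u_h(w)^kg(w)=\sum_J\partial^Jg(\tau)\frac{\vare^J}{J!} .
\]
\end{definition}

By~\eqref{eqn:bogo}, for punctured spheres these are the derivatives of Bogo's series $f_\rho^kR(t_\rho)$, where $g=f^kR(t)$. From~\eqref{eqn:mon} and~\eqref{eqn:cusp} we get
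\begin{equation}\label{eqn:aut}
g_h|_k\chi_h(\gamma)=g_h,\qquad g_h|_kM_h=g_{h,\sigma},
\end{equation}
where $g_{h,\sigma}$ is the deformation of $g|_k\sigma$ by $h|_4\sigma$ with base point $\infty$. Let $\K$ be the field generated by $\tau$, all modular forms on $\Gamma$ and their derivatives.

\begin{theorem}\label{thm:main}
For every modular form $g$ of weight $k$ one has, as power series in $\vare$,
\begin{gather}
g_h=\sum_{j\ge0}\frac1{j!}\frac{d^j}{d\tau^j}\Bigl((\tau-\phi_h)^ju_h^{k-2}g\Bigr),\label{eqn:lagrange}\\
\frac{\partial g_h}{\partial\vare_i}=\Bigl[g_h,\widetilde{(h_i)_h}\Bigr]_1 .\label{eqn:flow}
\end{gather}
If $g$ is not constant, then the functions $(\partial^Jg)^{(a)}$ with $J\ne0$ and $a=0,1,2$ are algebraically independent over $\K$. Together with $\K$ they generate a field that contains all derivatives of all deformations of all modular forms on $\Gamma$.
\end{theorem}

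The coefficients of~\eqref{eqn:flow} give the recursion in the introduction. Its constant term is Bogo's formula $\partial^{e_i}g=[g,\widetilde h_i]_1$. To prove the theorem we first compute the monodromy of the derivatives of $\phi_h$, and then pass to modular forms.

\subsection{Deformation of differential equations}\label{sec:defde}
Let $A_r=\C[\vare_1,\dots,\vare_d]/(\vare)^{r+1}$, with maximal ideal $\mathfrak m$, and regard $G_r=\SL_2(A_r)$ as a complex algebraic group. The reduction $x\mapsto\bar x\in\SL_2(\C)$ has a unipotent kernel $N_r$ with Lie algebra $\mathfrak n_r=\sltwo\otimes\mathfrak m$. Taylor expansion of $\chi_h$ gives a homomorphism $\chi\colon\Gamma\to G_r$.

\begin{proposition}\label{prop:jets}
For every $r$, the group $\chi(\Gamma)$ is Zariski dense in $G_r$.
\end{proposition}
\begin{proof}
The Zariski closure $H$ maps onto $\SL_2(\C)$. Let first $r=1$. Then $H\cap N_1$ is an $\SL_2$-submodule of $N_1=\sltwo\otimes S_4(\Gamma)^*$, so it equals $\sltwo\otimes S'$ for a subspace $S'$. Suppose that some $h\ne0$ is annihilated by $S'$. Restriction to the line $\C h$ then maps $H$ onto a Levi subgroup of $\SL_2(\C[\vare]/\vare^2)$. Levi subgroups are conjugate, so there is $c\equiv1\bmod\vare$ with $\chi_{\vare h}(\gamma)\equiv c\gamma c^{-1}\bmod\vare^2$ for all $\gamma$.

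It follows that
\[
c^{-1}\circ\phi_{\vare h}\equiv\tau-\vare(2\widetilde h+p)\bmod\vare^2,\qquad p\in\C[\tau],\ \deg p\le2,
\]
commutes with $\Gamma$. In other words, $2\widetilde h+p$ is invariant in weight $-2$. At each cusp it is periodic and its third derivative decays exponentially, so it is bounded there. Thus it lies in $M_{-2}(\Gamma)=0$, and $h=0$. This contradiction proves the case $r=1$.

For general $r$, this case shows that $\operatorname{Lie}(H)\cap\mathfrak n_r$ maps onto $\sltwo\otimes\mathfrak m/\mathfrak m^2=\mathfrak n_r/[\mathfrak n_r,\mathfrak n_r]$. As $\mathfrak n_r$ is nilpotent, $\operatorname{Lie}(H)\supset\mathfrak n_r$. Hence $H=G_r$.
\end{proof}

Write $\phi_h=\sum_J\phi_J\vare^J$.

\begin{corollary}\label{cor:indep}
The functions $\phi_J,\phi_J',\phi_J''$ with $J\ne0$ are algebraically independent over $\K$.
\end{corollary}
\begin{proof}
Let $\mathcal F$ be the field of modular functions, and let $t\in\mathcal F$ be non-constant. Put
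\[
\Theta(\tau)=\Bigl(\phi_h,\frac{d\phi_h}{dt},\frac{d^2\phi_h}{dt^2}\Bigr)\in A_r\times A_r^\times\times A_r .
\]
The group $G_r$ acts rationally on such $2$-jets by M\"obius transformations, and every orbit is dense. By~\eqref{eqn:mon}, $\Theta(\gamma\tau)=\chi(\gamma)\Theta(\tau)$.

Suppose that a non-zero polynomial with coefficients in $\mathcal F$ vanishes at $\Theta$. Specializing its coefficients at a general point $\tau_1$, we get a non-zero complex polynomial that vanishes on $\chi(\Gamma)\Theta(\tau_1)$. This set is Zariski dense by Proposition~\ref{prop:jets}, a contradiction. So the coordinates of $\Theta$ are algebraically independent over $\mathcal F$.

The coordinates with $J=0$ generate $\mathcal F(\tau,t',t'')$. This field is closed under differentiation, because the Schwarzian derivative of $t$ is a modular form of weight four. It contains the square of every modular form, so $\K$ is algebraic over it. Finally, over this field the first two derivatives with respect to $t$ and to $\tau$ are related by an invertible linear substitution.
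\end{proof}

\subsection{Deformation of modular forms}\label{sec:defmf}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\psi=\tau-\phi_h$, so that $w=\tau+\psi(w)$ and $1-\psi'=u_h^{-2}$. Integrating over a small circle around $\tau$, we have
\[
g_h(\tau)=\frac1{2\pi i}\oint\frac{u_h(z)^{k-2}g(z)}{z-\tau-\psi(z)}\,dz .
\]
Expanding in powers of $\psi$ gives Lagrange's formula~\eqref{eqn:lagrange}.

For~\eqref{eqn:flow} we work near $b$, with $h$ small. Let $\xi=(\partial\phi_h/\partial\vare_i)\circ\phi_h^{-1}$. The Schwarzian derivative of $\phi_h$ is $-2h$. Differentiating this in $\vare_i$ gives $(\xi'''\circ\phi_h)(\phi_h')^2=-2h_i$, that is, $\xi'''=-2(h_i)_h$. The normalization of $\phi_h$ at $b$ then gives $\xi=-2\widetilde{(h_i)_h}$. Differentiating
\begin{equation}\label{eqn:pull}
(g_h\circ\phi_h)(\phi_h')^{k/2}=g
\end{equation}
in $\vare_i$, we find $\partial g_h/\partial\vare_i=-L_\xi g_h$. This is~\eqref{eqn:flow} near $b$. Each coefficient of this identity extends to $\Po$ by analytic continuation.

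Now let $\K_r=\K(\phi_J,\phi_J',\phi_J'':0<|J|\le r)$, with $\K_0=\K$. By~\eqref{eqn:phi} we have $\phi_J'''\in\K_{|J|-1}$ for $J\neq0$, so each $\K_r$ is closed under differentiation. Put $g_J=\partial^Jg/J!$. Induction in~\eqref{eqn:pull} shows that, for $J\ne0$,
\begin{equation}\label{eqn:lead}
g_J+g'\phi_J+\tfrac k2g\phi_J'\in\K_{|J|-1}.
\end{equation}
In particular $g_J\in\K_{|J|}$ for every modular form $g$.

Modulo $\K_{|J|-1}$, the functions $g_J,g_J',g_J''$ are $\K$-linear forms in $\phi_J,\phi_J',\phi_J''$. They are computed from~\eqref{eqn:lead} as if $\phi_J'''$ were zero. Their determinant is therefore a non-zero constant times the Wronskian of $L_1g,L_\tau g,L_{\tau^2}g$. If $g$ is not constant, this Wronskian is non-zero by Lemma~\ref{lem:dfinite}. By induction, the functions $g_J,g_J',g_J''$ with $0<|J|\le r$ generate $\K_r$ over $\K$. By Corollary~\ref{cor:indep} their number equals the transcendence degree of $\K_r$ over $\K$, so they are algebraically independent.
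\end{proof}

\subsection{Teichm\"uller theory}\label{sec:teich}
We use two classical theorems.

\smallskip\noindent\emph{Ahlfors--Bers}~\cite{AB}. Let $\mu_\lambda$ depend holomorphically on $\lambda$, with $\|\mu_\lambda\|_\infty<1$. The quasiconformal homeomorphism of $\pro^1$ with Beltrami coefficient $\mu_\lambda$ that fixes three given points is continuous in $(\lambda,z)$, and holomorphic in $\lambda$ for each $z$.

\smallskip\noindent\emph{Ahlfors--Weill}~\cite{AW}. If $4\|h\|<1$, then $\phi_h$ extends to a quasiconformal homeomorphism $\Phi_h$ of $\pro^1$. For $\im z<0$, the value $\Phi_h(z)$ is the ratio of the entries of $U_h(\bar z)+(z-\bar z)U_h'(\bar z)$, and the Beltrami coefficient is $4(\im z)^2h(\bar z)$.

\smallskip

For $\vare,\delta\in\C^d$ consider the Beltrami coefficient equal to
\[
(\im z)^2\sum\vare_i\overline{h_i(z)}\quad(\im z>0),\qquad(\im z)^2\sum\delta_ih_i(\bar z)\quad(\im z<0).
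\]
When its norm is less than $1$, let $f_{\vare,\delta}$ be the corresponding homeomorphism, normalized as follows.
\begin{itemize}
\item If $b=\infty$, we require $f(z+1)=f(z)+1$ and $\int_0^1(f(x)-x)\,dx=0$.
\item If $b\in\Po$, we use the coordinate $\zeta=(z-b)/(z-\bar b)$ on the source and the target. We require that $f$ fix $\zeta=0$ and $\zeta=\infty$, and that a continuous branch of $\log(f(\zeta)/\zeta)$ have mean zero on $|\zeta|=1$.
\end{itemize}
These conditions determine $f_{\vare,\delta}$. It is obtained from the solution fixing $0,1,\infty$ (in the coordinate $z$, respectively $\zeta$) by adding or multiplying by a constant that is holomorphic in $(\vare,\delta)$. So it depends holomorphically on $(\vare,\delta)$. The conditions are invariant under reflection in $\R$. Hence $f_{\vare,\bar\vare}$ preserves $\Po$, and $\Gamma^\vare=f_{\vare,\bar\vare}\Gamma f_{\vare,\bar\vare}^{-1}$ is Fuchsian.

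The map $\Phi_h$ is normalized in this sense. For $b=\infty$ it commutes with $T$, and for $b\in\Po$ it fixes $b$ and $\bar b$ by its explicit formula. The last condition is the mean value property of $\phi_h-\tau$ in the $q$-disc, respectively of $\log(\phi_h(\zeta)/\zeta)$ in the $\zeta$-disc. Therefore
\begin{equation}\label{eqn:AW}
f_{0,\delta}=\Phi_h,\qquad h=\tfrac14\textstyle\sum\delta_ih_i .
\end{equation}

\begin{lemma}\label{lem:joint}
Put $\lambda=(\vare,\delta)$ and let $z_0\in\Po$. Let $\psi(\lambda,\tau)$ be continuous near $(0,z_0)$ and holomorphic in $\tau$. If $\psi(\lambda,f_\lambda(z))$ is holomorphic in $\lambda$ for each $z$ near $z_0$, then $\psi$ is holomorphic near $(0,z_0)$.
\end{lemma}
\begin{proof}
The difference quotient of $\psi(\lambda,\cdot)$ at the points $f_\lambda(z)$ and $f_\lambda(z')$ is holomorphic in $\lambda$. By Cauchy's estimates it converges uniformly in $\lambda$ as $z'\to z$. So $\partial\psi/\partial\tau$ satisfies the same hypotheses as $\psi$. By induction, all Taylor coefficients of $\psi(\lambda,\cdot)$ at $f_\lambda(z_0)$ are holomorphic in $\lambda$. The Taylor series converges uniformly near $(0,z_0)$.
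\end{proof}

The map $\psi_{\vare,\delta}=f_{\vare,0}\circ f_{\vare,\delta}^{-1}$ is conformal on $f_{\vare,\delta}(\Po)$. By the lemma it is holomorphic in $(\vare,\delta,\tau)$ near $\{0\}\times\Po$.

The domains $f_{\vare,0}(\Po)$ form the Bers fibre space~\cite{bers}. Let $\mathcal G(\vare,z)$ be a holomorphic function on this space that is automorphic of weight $k$ for $f_{\vare,0}\Gamma f_{\vare,0}^{-1}$. (We allow poles, and then work away from them.) We call
\[
g^\vare=\mathcal G(\vare,\psi_{\vare,\bar\vare})\,(\psi_{\vare,\bar\vare}')^{k/2}
\]
a \emph{holomorphic family} of modular forms on $\Gamma^\vare$. The Hauptmoduln $t^\vare$ of~\cite{bogo} are an example. They satisfy $t^\vare\circ f_{\vare,\bar\vare}=F^\vare\circ t$ with $F^\vare$ holomorphic in $\vare$, and $\mathcal G=F^\vare\circ t\circ f_{\vare,0}^{-1}$ is holomorphic by Lemma~\ref{lem:joint}.

\begin{theorem}\label{thm:teich}
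If $g^\vare$ is a holomorphic family with $g^0=g$, then for every $J$
\[
\partial^Jg=4^{|J|}\,\frac{\partial^{|J|}g^\vare}{\partial\bar\vare^J}\Big|_{\vare=0}.
\]
\end{theorem}
\begin{proof}
For fixed $\tau$, the function $\mathcal G(\vare,\psi_{\vare,\delta}(\tau))\psi_{\vare,\delta}'(\tau)^{k/2}$ is holomorphic in $(\vare,\delta)$ near $0$, and it equals $g^\vare(\tau)$ for $\delta=\bar\vare$. The $\bar\vare$-derivatives of $g^\vare(\tau)$ at $0$ are thus the $\delta$-derivatives of its restriction to $\vare=0$. By~\eqref{eqn:AW} we have $\psi_{0,\delta}=\phi_h^{-1}$ with $h=\frac14\sum\delta_ih_i$. So this restriction is $g_h(\tau)$.
\end{proof}

\subsection{Vector-valued modular forms}\label{sec:vvmf}
Let $W_J$ be the span of the functions $\partial^Jg|_k\gamma$, $\gamma\in\Gamma$. If it is finite-dimensional, a basis of $W_J$ is a vector-valued modular form of weight $k$. Conversely, the components of any vector-valued modular form of weight $k$ that has $\partial^Jg$ as a component span a space containing $W_J$. Recall that the \emph{radical} of a finite-dimensional module is its smallest submodule with semisimple quotient.

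\begin{theorem}\label{thm:vv}
Let $g$ be a non-constant modular form of weight $k$. The map
\[
\bigoplus_{I\le J}\D_{|I|}\longrightarrow W_J,\qquad(\Lambda_I)\longmapsto\sum_I\Lambda_I\,\partial^{J-I}g,
\]
is a well-defined linear isomorphism. The image $W^j$ of the summands with $|I|\ge j$ is the $j$-th iterated radical of the $\Gamma$-module $W_J$, and
\[
W^j/W^{j+1}\simeq\bigoplus_{I\le J,\ |I|=j}\D_j,\qquad 0\le j\le|J| .
\]
If $g\in M_k(\Gamma)$, the resulting vector-valued form is holomorphic on $\Po$ and of moderate growth at the cusps.
\end{theorem}

With Lemma~\ref{lem:Dj} this gives part 3 of the main theorem. Indeed $\dim\D_j$ is $(j+1)^2$ or $(j+1)^2-1$, and the second case occurs for $j=1$ and, when $k=0,2$, for all $j\ge1$. For $|J|=1$ we recover Bogo's four-dimensional extension of $v_0$ and $v_2$.

\begin{proof}
Let $r=|J|$ and $\mathbf g=\sum_{|I|\le r}g_I\vare^I$. The elements of $G_r$ with real reduction act on the right on such expressions by the weight $k$ slash action, expanded in $\vare$. The operators coming from $N_r$ span the image of the enveloping algebra of $\mathfrak n_r$, which is the algebra
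\[
\mathcal E=\bigoplus_{|I|\le r}\D_{|I|}\,\vare^I .
\]
We let $\mathcal E$ act on the right as well, and define $\pi(\Lambda)$ to be the coefficient of $\vare^J$ in $\mathbf g|\Lambda$. By~\eqref{eqn:aut},
\begin{equation}\label{eqn:cocycle}
\mathbf g|_k\gamma=\mathbf g|_kn(\gamma),\qquad n(\gamma)=\chi(\gamma)^{-1}\gamma\in N_r .
\end{equation}
The morphism $x\mapsto x^{-1}\bar x$ maps $G_r$ onto $N_r$, so the $n(\gamma)$ are Zariski dense in $N_r$ by Proposition~\ref{prop:jets}. Hence they span $\mathcal E$, and
\[
W_J=\pi(\mathcal E)=\sum_{I\le J}\D_{|I|}g_{J-I}.
\]

For injectivity, suppose that $\sum\Lambda_Ig_I=0$, where the $\Lambda_I$ are differential operators with polynomial coefficients, not all zero. Choose $I$ with $\Lambda_I\ne0$ and $|I|$ maximal. By Lemma~\ref{lem:dfinite}, $I\ne0$. By~\eqref{eqn:lead}, some $\K$-linear combination of the $\phi_{I'}^{(a)}$ with $|I'|=|I|$ and $a\le2$ lies in $\K_{|I|-1}$. The coefficient of $\phi_I$ in it is $-\Lambda_Ig'$, which is non-zero by Lemma~\ref{lem:dfinite}. This contradicts Corollary~\ref{cor:indep}.

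The formula $\Lambda\cdot x=x^{-1}\Lambda\bar x$ defines an algebraic right action of $G_r$ on $\mathcal E$. By~\eqref{eqn:aut}, $\pi(\Lambda)|_k\gamma=\pi(\Lambda\cdot\chi(\gamma))$. The kernel of $\pi$ is the sum of the terms with $I\not\le J$, and it is $G_r$-stable. So $W_J$ is an algebraic $G_r$-module, and by Proposition~\ref{prop:jets} it has the same submodules for $\Gamma$ and for $G_r$.

An algebraic $G_r$-module is semisimple exactly when $N_r$ acts trivially. Here $\mathfrak n_r$ acts by left multiplication in $\mathcal E$, up to sign. Since $\D_1\D_j=\D_{j+1}$, the image of $W^j$ under $\mathfrak n_r$ spans $W^{j+1}$. So $W^{j+1}$ is the radical of $W^j$. On the quotient, $G_r$ acts through $\SL_2(\C)$ by conjugation, as claimed.

Finally let $g\in M_k(\Gamma)$. By~\eqref{eqn:lagrange} each $g_I$ is holomorphic on $\Po$. By~\eqref{eqn:aut} we have $g_h|_k\sigma=g_{h,\sigma}|_k(M_h^{-1}\sigma)$, where $M_h^{-1}\sigma$ reduces to $1$ at $h=0$. So every element of $W_J|_k\sigma$ is a polynomial in $\tau$ whose coefficients are power series in $q$.
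\end{proof}

\subsection{Analytic continuation}\label{sec:cont}
Fix $0\ne h\in S_4(\Gamma)$ and $\tau\in\Po$, and let $\vare$ now be a single complex variable. Let $w(\vare)$ be the germ with $\phi_{\vare h}(w(\vare))=\tau$ and $w(0)=\tau$. Define $R_h(\tau)\in(0,\infty]$ as the radius of the largest disc about $0$ on which $w$ extends to a holomorphic map into $\Po$.

\begin{theorem}\label{thm:cont}
Let $g$ be a non-constant modular form of weight $k$ with no pole at $\tau$. The germ $F(\vare)=g_{\vare h}(\tau)$ continues meromorphically along a path from $0$ if and only if $w$ continues along that path with values in $\Po$. If $g$ has no poles in $\Po$, the Taylor series of $F$ has radius of convergence exactly $R_h(\tau)$.
\end{theorem}

The difficulty is that $F=u_{\vare h}(w)^kg(w)$ is a product of two functions whose singularities might cancel. We exclude this by a rescaling argument in the spirit of Zalcman's lemma~\cite{zalcman}. The key point is that the rescaled limits are polynomials.

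\begin{proposition}\label{prop:cancel}
Let $B\subset\C$ be an open disc, and let $w\colon B\to\Po$ be holomorphic and non-constant with $\phi_{\vare h}(w(\vare))=\tau$. Suppose that $F=u_{\vare h}(w)^kg(w)$ extends meromorphically to a neighbourhood of $\vare_0\in\partial B$. Then $w$ extends holomorphically to a neighbourhood of $\vare_0$, with values in $\Po$.
\end{proposition}
\begin{proof}
Replacing $g$ by $1/g$, we may assume that $k\ge0$. We use the affine coordinate $s$ on the $\vare$-line in which $\vare_0$ is $0$ and $B=\{|s-1|<1\}$. We write $U^s,\phi^s,\chi^s,M^s$ for the objects attached to $\vare h$. Near $0$ we have
\[
F(s)=c_0s^m(1+O(s)),\qquad c_0\ne0,\ m\in\Z .
\]
Let $Z\subset\overline X$ be the set of accumulation points of the image of $w(s)$ as $s\to0$ through positive values. It is non-empty, compact and connected.

\smallskip\noindent\emph{Case 1: $Z$ is one point of $X$.} Then $w(s)$ tends to some $z\in\Po$ with $\phi^0(z)=\tau$. Since $\phi^0$ is locally injective, the implicit function theorem extends $w$.

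\smallskip\noindent\emph{Case 2: $Z$ is a cusp.} We show that this cannot happen. Choose $\sigma$ as in~\eqref{eqn:cusp} such that $z(s)=\sigma^{-1}w(s)$ satisfies $\im z(s)\to\infty$. The function $\xi(s)=(M^s)^{-1}\tau$ is meromorphic at $0$. For $s>0$ it equals $\phi_{\vare h,\sigma}(z(s))=z(s)+o(1)$. So $\im\xi(s)\to\infty$, and the Laurent expansion of $\xi$ shows that $\im\xi(s)\ge c/s$ for some $c>0$ and small $s>0$.

By~\eqref{eqn:cusp}, for such $s$,
\[
j(M^s,\xi(s))^{-k}F(s)=g_{\vare h,\sigma}(\xi(s))=\sum_{n\ge n_0}a_n(s)e^{2\pi in\xi(s)} .
\]
The $a_n$ are entire functions of $s$. The Fourier series of $g_{\vare h,\sigma}$ converges in a fixed upper half-plane, uniformly for small $s$, because $\exp(2\pi i\phi_{\vare h,\sigma})=q+O(q^2)$ is invertible in a fixed disc. At $\vare=0$ the $a_n$ are the Fourier coefficients of the non-constant form $g|_k\sigma$. So there is a least $n_1\ne0$ with $a_{n_1}\not\equiv0$, and
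\[
j(M^s,\xi(s))^{-k}F(s)-a_0(s)=a_{n_1}(s)e^{2\pi in_1\xi(s)}(1+o(1)) .
\]
The left side is meromorphic at $0$. The right side is non-zero and grows or decays faster than every power of $s$. This is absurd.

\smallskip\noindent\emph{Case 3: $Z$ is infinite.} If $k=0$, then $g(w(s))=F(s)$ has a limit in $\pro^1$. So $g$ is constant on $Z$, which is impossible. Let $k>0$ and put $p=-m/k$.

Choose $z_0\in\Po$ above $Z$ that is neither a zero nor a pole of $g$. Choose positive $s_n\to0$ and $\gamma_n\in\Gamma$ with $\gamma_nw(s_n)\to z_0$. Fix a closed disc $\Delta\subset\Po$ centred at $z_0$ on which $g$ has no zeros or poles and on which $\phi^s$ is injective for all small $s$. Put
\[
w_n=\gamma_nw,\qquad V_n(s)=\chi^s(\gamma_n)\binom\tau1 .
\]
The vector $V_n$ is an entire function of $s$. By~\eqref{eqn:mon} and the modularity of $g$,
\begin{equation}\label{eqn:key}
V_n(s)=\lambda_n(s)\,U^s(w_n(s)),\qquad\lambda_n(s)^kF(s)=g(w_n(s)),
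\end{equation}
with $\lambda_n=j(\gamma_n,w)/u_{\vare h}(w)$. These identities persist under analytic continuation of $w_n$ near $s=0$. They imply that
\begin{equation}\label{eqn:size}
\|V_n(s)\|\asymp|s|^p\qquad\text{whenever $s\neq0$ is small and }w_n(s)\in\Delta,
\end{equation}
with constants independent of $n$.

\smallskip\noindent\emph{Claim.} Let $r_n\to0$ be positive. Suppose that $r_n^{-p}V_n(r_n\zeta)$ converges locally uniformly on $\C$ to a polynomial map $V$. Suppose also that $w_n(r_n\zeta)$ takes values in $\Delta$ and converges to $w_\infty$ on some disc in $\C^\times$. Then $w_\infty$ is a constant $z_1$, the number $p$ is a non-negative integer, and $V=c\,\zeta^pU^0(z_1)$ with $c\ne0$.

\smallskip

Indeed, in the limit~\eqref{eqn:key} gives
\[
V=\lambda\,U^0(w_\infty),\qquad c_0\zeta^m\lambda^k=g(w_\infty),
\]
with $\lambda$ holomorphic. Consider the meromorphic map $\Xi(z)=g(z)U^0(z)^{\otimes k}$ from $\Po$ to $\mathrm{Sym}^k\C^2$. It satisfies $\Xi(\gamma z)=\chi^0(\gamma)\Xi(z)$ and $\Xi(w_\infty)=c_0\zeta^mV^{\otimes k}$. If $w_\infty$ is not constant, $\Xi$ maps an open set, and hence all of its domain, into an algebraic curve. The Zariski closure of the image of $\Xi$ then has dimension at most one, and it is $\SL_2(\C)$-invariant by Lemma~\ref{lem:dense}. But the orbit of a non-zero vector $v^{\otimes k}$ has dimension two. So $w_\infty$ is constant. Then $\lambda$ is a polynomial and $\lambda^k$ is a non-zero multiple of $\zeta^{-m}$. The claim follows.

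\smallskip\noindent\emph{First rescaling.} The function $w_n(s_n\zeta)$ is holomorphic on $|\zeta-1|<1$, and its value at $\zeta=1$ tends to $z_0$. By the Schwarz--Pick lemma there is $\varrho_0\in(0,1)$ such that it maps $|\zeta-1|\le\varrho_0$ into $\Delta$ for all large $n$. By~\eqref{eqn:size}, the entire function $\widehat V_n(\zeta)=s_n^{-p}V_n(s_n\zeta)$ is bounded on this disc by a constant $C_1\ge1$.

The Schwarz--Pick lemma on $B$ also gives $\dist(w(1),w(s_n))\le\log(2/s_n)$. Hence
\[
\dist(z_0,\gamma_nz_0)\le\log(1/s_n)+O(1).
\]
By Lemma~\ref{lem:growth} there is $C_2>0$ such that $\|\widehat V_n\|\le s_n^{-C_2}$ on $|\zeta-1|\le1/s_n$. Hadamard's three circles theorem now yields
\[
\max_{|\zeta-1|\le\varrho}\|\widehat V_n(\zeta)\|\le C_1(\varrho/\varrho_0)^{C_2},\qquad\varrho_0\le\varrho\le1/s_n .
\]
So along a subsequence $\widehat V_n$ converges on $\C$ to a polynomial map, and $w_n(s_n\zeta)$ converges near $\zeta=1$. By the claim, $\widehat V_n\to c\,\zeta^pU^0(z_0)$.

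Consequently the class $[V_n(s_n\zeta)]\in\pro^1$ tends to $\phi^0(z_0)$ locally uniformly on $\C^\times$. Fix $\varrho>2$. For large $n$, the equation $\phi^s(z)=[V_n(s)]$ has a unique solution $z\in\Delta$ for each $s$ in the annulus $s_n/\varrho<|s|<2s_n$. This solution is a single-valued holomorphic continuation of $w_n$, and it tends to $z_0$ uniformly.

\smallskip\noindent\emph{Second rescaling.} Let $r_n\ge0$ be the least number such that $w_n$ extends to a holomorphic map from $r_n<|s|<2s_n$ to $\Delta$. We have just shown that $r_n/s_n\to0$. If $r_n=0$ for some large $n$, then the singularity of $w_n$ at $0$ is removable. In that case $w=\gamma_n^{-1}w_n$ extends and we are done.

Suppose instead that $r_n>0$ for all large $n$. By~\eqref{eqn:size} and the maximum principle,
\[
\|r_n^{-p}V_n(r_n\zeta)\|\le C\max(1,|\zeta|)^p\qquad\text{for }|\zeta|<2s_n/r_n .
\]
Along a subsequence these maps converge to a polynomial map, and $w_n(r_n\zeta)$ converges on $|\zeta|>1$. By the claim the latter limit is a constant. This constant is $z_0$, because the mean of $w_n$ on a circle of the annulus does not depend on the radius, and on $|s|=s_n$ it tends to $z_0$.

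Thus $[V_n(r_n\zeta)]\to\phi^0(z_0)$ locally uniformly on $\C^\times$. As before, $w_n$ extends to $r_n/2<|s|<2s_n$ with values in $\Delta$. This contradicts the minimality of $r_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Wherever $w$ continues, $u_{\vare h}(w)$ does not vanish, since $\phi_{\vare h}(w)=\tau$ is finite. So $F$ continues meromorphically there, and holomorphically if $g$ has no poles. This settles one implication, and also the case where $w$ is constant.

If $w$ is not constant, Proposition~\ref{prop:cancel} shows the following. If a branch of $F$ is meromorphic on a disc and the corresponding branch of $w$ is defined at the centre, then $w$ extends to the whole disc with values in $\Po$. Indeed, otherwise $w$ would extend across every boundary point of its maximal concentric disc. This gives the statement on the radius.

Now let $F$ continue along a path $\ell$, and let $w$ continue along $\ell|_{[0,t)}$. The branch of $F$ at $\ell(t)$ is meromorphic on a disc about $\ell(t)$, of radius $3\eta$ say. Choose $t'<t$ such that $\ell([t',t])$ lies within $\eta$ of $\ell(t')$. Then $w$ extends to the disc of radius $2\eta$ about $\ell(t')$, and so it continues to $t$.
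\end{proof}

\subsection{The radius of convergence}\label{sec:radius}
For $4\|h\|<1$ we have $\Phi_h\circ\gamma=\chi_h(\gamma)\circ\Phi_h$. So $\chi_h(\Gamma)$ is a quasi-Fuchsian group with limit set $\Phi_h(\pro^1(\R))$.

\begin{theorem}\label{thm:radius}
Let $0\ne h\in S_4(\Gamma)$.
\begin{enumerate}
\item If $\tau\in\Po$ lies on the limit set of $\chi_{\vare h}(\Gamma)$ for some $|\vare|<1/(4\|h\|)$, then $R_h(\tau)$ is the least such $|\vare|$. Otherwise $R_h(\tau)\ge1/(4\|h\|)$.
\item The function $\widetilde h$ extends continuously to $\R$, and $\im\tau/R_h(\tau)\to2|\widetilde h(x)|$ as $\tau\to x\in\R$.
\item If $b=\infty$ and $h=aq^m+\cdots$ with $a\ne0$, then $R_h(\tau)|h(\tau)|\to(2\pi m)^2e^{-2\gE}$ as $\im\tau\to\infty$.
\end{enumerate}
\end{theorem}

For the last statement we need the Bessel functions $I_0$ and $K_0$. Put
\[
\mathcal I(x)=I_0(2\sqrt x)=\sum_{n\ge0}\frac{x^n}{n!^2},\qquad
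\Psi(x)=-\log x-2\gE-2\frac{K_0(2\sqrt x)}{I_0(2\sqrt x)} .
\]
The function $\Psi$ is meromorphic on $\C$, with $\Psi(0)=0$ and $1+x\Psi'=\mathcal I^{-2}$. Its poles are the zeros of $\mathcal I$, which are simple and negative. Away from them, $E(x)=xe^{\Psi(x)}$ is holomorphic and locally injective.

\begin{lemma}\label{lem:bessel}
The inverse germ $E^{-1}(y)=y+\cdots$ is holomorphic on $|y|<e^{-2\gE}$. It tends to $+\infty$ as $y$ increases to $e^{-2\gE}$.
\end{lemma}
\begin{proof}
Put $z=2\sqrt x$, with $\re z\ge0$. We use the formulas
\[
K_0(ze^{-\pi i})=K_0(z)+\pi iI_0(z),\qquad K_0(z)=\sqrt{\pi/2z}\,e^{-z}(1+O(1/z))\quad(|\arg z|\le\pi)
\]
from~\cite{watson}. They give
\[
\pi I_0(z)/K_0(z)=i+e^{2z}(1+O(1/z)),\qquad0\le\arg z\le\pi/2,
\]
and the conjugate formula in the lower quadrant. For a large integer $N$ we therefore have $\re(K_0/I_0)<0$, that is $|E|>e^{-2\gE}$, on the parabola $|\im z|=(N+\frac12)\pi$ of the $x$-plane. Inside this parabola, $|E(x)|\to e^{-2\gE}$ as $x\to\infty$.

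Continue $E^{-1}$ along a radius towards $y_0$, where $0<|y_0|<e^{-2\gE}$. The resulting path stays inside the parabola and is bounded. It cannot converge to a pole of $\Psi$, because a continuous branch of $\log E$ converges along it. Its set of accumulation points is connected, so it contains a point where $E$ is a local isomorphism. Hence $E^{-1}$ continues to $y_0$. Finally, $E$ increases from $0$ to $e^{-2\gE}$ on the positive axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
(1) The point $z=\Phi_{\vare h}^{-1}(\tau)$ depends continuously on $(\vare,\tau)$, by~\eqref{eqn:AW}. It equals $w(\vare)$ as long as it stays in $\Po$. When it lies on $\pro^1(\R)$, the equation $\phi_{\vare h}(w)=\tau$ has no solution in $\Po$.

(2) The function $\Phi_{\vare h}(z)$ is continuous near $(0,x)$ and holomorphic in $\vare$. By Cauchy's formula, $\Phi_{\vare h}(z)=z+\vare\dot\Phi(z)+O(\vare^2)$ uniformly near $x$, with $\dot\Phi$ continuous. By~\eqref{eqn:phi}, $\dot\Phi=-2\widetilde h$ on $\Po$. Hence
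\[
\im\Phi_{\vare h}^{-1}(\tau)=\im\tau+2\im\bigl(\vare\,\widetilde h(x)\bigr)+o(|\vare|)\qquad\text{as }(\vare,\tau)\to(0,x).
\]
Let $\lambda>0$ and let $\tau$ be close to $x$. If $2\lambda|\widetilde h(x)|<1$, this quantity is positive for all $|\vare|\le\lambda\im\tau$. If $2\lambda|\widetilde h(x)|>1$, it is negative for some such $\vare$. Now apply (1).

(3) Substitute $\vare=-(2\pi m)^2x/(aq^m)$ and $w=\tau+\omega$, where $q=e^{2\pi i\tau}$, and put $\eta=xe^{2\pi im\omega}$. We must show that the radius in the variable $x$ tends to $x_0=e^{-2\gE}$.

As $\im\tau\to\infty$ we have $\vare h(\tau+\omega)\to-(2\pi m)^2\eta$. By dominated convergence in~\eqref{eqn:volterra}, locally uniformly in $(x,\omega)\in\C^2$,
\[
u_{\vare h}(\tau+\omega)\to\mathcal I(\eta),\qquad\phi_{\vare h}(\tau+\omega)-\tau\to\omega+\frac{\Psi(\eta)}{2\pi im},
\]
the second limit being taken in $\pro^1$. By Lemma~\ref{lem:bessel}, the second limit function has the simple zero
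\[
\omega_0(x)=-\frac{\Psi(E^{-1}(x))}{2\pi im},\qquad|x|<x_0,
\]
at which $\eta=E^{-1}(x)$. This zero persists on every smaller disc when $\im\tau$ is large. So $\omega_\tau(x)=w(\vare)-\tau$ is holomorphic there and converges to $\omega_0$. The lower limit of the radius is thus at least $x_0$.

Suppose that, along a sequence with $\im\tau\to\infty$, the functions $\omega_\tau$ are holomorphic on a fixed disc of radius greater than $x_0$. A zero of $\mathcal I$ gives, on a small disc $B$ about $x_0$, holomorphic functions $\omega_\tau^*(x)$ that converge and satisfy $u_{\vare h}(\tau+\omega_\tau^*)=0$. The function $u_{\vare h}$ has period $1$ and does not vanish at $w(\vare)$. So $\omega_\tau-\omega_\tau^*$ omits all integers on $B$. By the theorems of Montel and Vitali, $\omega_0$ extends holomorphically to $B$. Then so does $E^{-1}(x)=xe^{2\pi im\omega_0(x)}$, contrary to Lemma~\ref{lem:bessel}.
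\end{proof}

\subsection{Final remarks}\label{sec:final}
\begin{enumerate}
\item We can now answer the question about the generating series in~\cite[\S2.5]{bogo}. For $4\|h\|<1$, the function $g_h$ is automorphic of weight $k$ for the quasi-Fuchsian group $\chi_h(\Gamma)$ on the domain $\phi_h(\Po)$. On the other hand, let $g$ be non-constant and without poles in $\Po$. Then for no $h\ne0$ does the Taylor series of $g_{\vare h}$ converge at $\vare=1$ on all of $\Po$. Indeed $\widetilde h$ does not vanish identically on $\R$, so $\inf R_h=0$ by Theorem~\ref{thm:radius}.
\item Keilthy and Raum note in the introduction of~\cite{KR} that it was not clear whether Bogo's higher-order construction is a logarithmic deformation in their sense. Formula~\eqref{eqn:cocycle} shows that its cocycle is the exponential of a power series in $\vare$ with coefficients in the Lie algebra of the operators $L_\xi$, which is their algebra $\mathfrak d_k$.
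\item Theorem~\ref{thm:cont} holds for all parameters, but we have described the singularities through limit sets only in the range $4|\vare|\,\|h\|<1$. We also have not treated deformations by Eisenstein series of weight four, which change the local exponents at the cusps.
\end{enumerate}

\end{document}
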